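\documentclass[12pt,twoside]{amsart}

\usepackage{typearea,amsmath,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Mdv}{\mathbf{M}_{d,v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integral PCF parameters]
{An elementary finiteness proof for integral postcritically finite parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an algebraic number such that $z^d+\alpha$ is not postcritically finite and no conjugate of $\alpha$ lies on the boundary of the multibrot set. Benedetto and Ih proved that only finitely many postcritically finite parameters of the family $z^d+c$ are $S$-integral relative to $(\alpha)$. We give a short, self-contained proof. One determinant identity takes the place of equidistribution and potential theory, and a congruence modulo $p^2$ takes the place of the $p$-adic discreteness theorem for postcritically finite maps.
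\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $d\geq 2$, put $f_c(z):=z^d+c$, and write $f_c^n$ for the $n$-th iterate of $f_c$. We call $f_c$ \emph{postcritically finite}, and $c$ a \emph{PCF parameter}, when the critical point $0$ has finite forward orbit. Such a parameter satisfies an equation $f_c^n(0)=f_c^m(0)$ with $n>m$, which is monic in $c$ with integer coefficients. So it is an algebraic integer, and its conjugates are again PCF parameters. This paper concerns the PCF parameters that avoid a given non-PCF parameter modulo every prime outside a fixed finite set.

Our notation is the following.

\begin{tabbing}
\hspace{6mm} \= \hspace{15mm} \= \kill
\> $k$, $\kbar$ \> a number field and an algebraic closure of it \\
\> $M_k$ \> the set of places of $k$ \\
\> $S$ \> a finite subset of $M_k$ containing every archimedean place \\
\> $k_v$, $\Cv$ \> the completion of $k$ at $v$, and its completed algebraic closure \\
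\> $|\cdot|_v$ \> the absolute value on $\Cv$ extending the usual or $p$-adic one on $\QQ$ \\
\> $N_v$ \> the local degree of $k/\QQ$ at $v$.
\end{tabbing}

Given $c,\alpha\in\kbar$, one says that $c$ is \emph{$S$-integral relative to $(\alpha)$} if $\sigma(c)$ and $\tau(\alpha)$ have distinct reductions in $\PP^1$ for all $v\notin S$ and all $k$-embeddings $\sigma,\tau:\kbar\hookrightarrow\Cv$. When $|\tau(\alpha)|_v\leq 1$, the condition reads $|\sigma(c)-\tau(\alpha)|_v\geq 1$. The \emph{multibrot set} at $v$ is
\[ \Mdv:=\Big\{c\in\Cv \,:\, \sup_{n\geq 0}|f_c^n(0)|_v<\infty\Big\}; \]
it contains every PCF parameter in $\Cv$. We give a new proof of the following theorem of Benedetto and Ih \cite[Theorem~1.1]{BI}.

\begin{thm}\label{thm:main}
Let $\alpha\in\kbar$ satisfy the following two conditions:
\begin{itemize}
\item $\alpha$ is not a PCF parameter;
\item $\tau(\alpha)\notin\partial\Mdv$ for each archimedean $v\in M_k$ and each $k$-embedding $\tau:k(\alpha)\hookrightarrow\Cv$.
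\end{itemize}
Then the set of PCF parameters $c\in\kbar$ that are $S$-integral relative to $(\alpha)$ is finite.
\end{thm}

The proof in \cite{BI} follows the plan used for preperiodic points of a single map by Baker, Ih, and Rumely \cite{BIR} and by Petsche \cite{Pet}. It averages $\log|c-\alpha|_v$ over Galois orbits, passes to the limit by arithmetic equidistribution, and identifies the limit with a local canonical height by potential theory on the Berkovich line. At finite places, the singularity at $\alpha$ is controlled by the discreteness theorem \cite[Theorem~1.4]{BIdisc}. That result is deduced in \cite{BIdisc} from a theorem on general families, whose proof uses $p$-adic analytic dynamics and Thurston rigidity. The later quantitative work of Young \cite{You} on Petsche's theorem, and of Padhy and Rout \cite{PR} on Theorem~\ref{thm:main}, also rests on equidistribution.

None of those results is used here. We need only the product formula, the fact that a point of canonical height zero is preperiodic, Cauchy's estimates, and Vitali's convergence theorem.

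The argument has two steps. First, we show that at each place, some disk about $\alpha$ contains no PCF parameter. As in \cite{BI,Pet,You}, this separation is the essential local input. Because we ask for it only at a non-PCF point, it can be proved directly in a few lines. Second, given $d^n+n^2$ PCF parameters that are $S$-integral relative to $(\alpha)$, we write $f_\alpha^n(\alpha)^{n^2}$ as a quotient of two determinants built from them. The trivial bound for a determinant shows that this number has height $O(nd^n)$. Its height is in fact asymptotic to a positive multiple of $n^2d^n$, so $n$ is bounded.

Several of the devices involved are borrowed. Estimating a Vandermonde determinant in a basis made of products of iterates is an idea of Benedetto \cite{Ben} and Baker \cite{Bak}. Allowing poles at $\alpha$ as well as at $\infty$ is in the spirit of Cantor's extension of Fekete's theorem \cite{Can}. The division into attracting and indifferent behavior at a finite place is standard in $p$-adic dynamics \cite{Riv}, and our computation in the indifferent case is the familiar one used to bound periods under good reduction; compare \cite[Section~2.6]{Sil}. At an archimedean place, we combine the usual normal-family argument against a repelling cycle with the divisibility of multipliers by $d$, for which see \cite{Mil}.

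Section~\ref{sec:back} collects facts about heights and the critical orbit. The local step is carried out in Section~\ref{sec:local}. Section~\ref{sec:global} contains the determinant identity and the proof of Theorem~\ref{thm:main}.

\section{Heights and critical orbits}\label{sec:back}

\subsection{Weil and canonical heights}
Let $h$ be the absolute logarithmic Weil height on $\kbar$, so that $h(x^\ell)=\ell h(x)$ for $\ell\geq 1$. If $a$ and $b\neq 0$ lie in a finite extension $L$ of $k$, the product formula gives
\begin{equation}\label{eq:height}
h(a/b)=\frac{1}{[L:\QQ]}\sum_{v\in M_k}N_v\sum_{\sigma}
\log\max\big\{|\sigma(a)|_v,|\sigma(b)|_v\big\},
\end{equation}
where $\sigma$ runs through the $[L:k]$ distinct $k$-embeddings of $L$ into $\Cv$.

For $\alpha,x\in\kbar$, the canonical height $\hat h_\alpha(x):=\lim_{n\to\infty}d^{-n}h(f_\alpha^n(x))$ exists, and it vanishes exactly when $x$ has finite orbit under $f_\alpha$; see \cite{CS} or \cite[Theorems~3.20 and~3.22]{Sil}. Since $\alpha=f_\alpha(0)$, we have $\hat h_\alpha(\alpha)>0$ unless $\alpha$ is a PCF parameter.

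\subsection{The critical orbit}
For $n\geq 0$, let $P_n(c):=f_c^n(c)\in\ZZ[c]$, a monic polynomial of degree $d^n$. Thus $c$ is a PCF parameter if and only if the sequence $(P_n(c))_{n\geq 0}$ takes finitely many values. We recall a standard bound.

\begin{lemma}\label{lem:bound}
Let $v\in M_k$ and $c\in\Mdv$. For all $n\geq 0$, we have $|P_n(c)|_v\leq 2$ if $v$ is archimedean, and $|P_n(c)|_v\leq 1$ otherwise. Consequently, $\Mdv$ is closed.
\end{lemma}

\begin{proof}
Let $\rho:=\sup_n|P_n(c)|_v<\infty$. The identity $P_n^d=P_{n+1}-P_0$ gives $\rho^d\leq 2\rho$ in the archimedean case and $\rho^d\leq\rho$ otherwise. The bounds follow. They are closed conditions on $c$, and they characterize $\Mdv$.
\end{proof}

We will follow the critical orbit along an arithmetic progression. Once integers $m\geq 0$ and $n\geq 1$ have been chosen, put
\begin{equation}\label{eq:QR}
Q_j:=P_{m+jn}\quad (j\geq 0),
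\qquad
R(c,x,y):=\frac{f_c^n(x)-f_c^n(y)}{x-y}\in\ZZ[c,x,y].
\end{equation}
Then $Q_{j+1}(c)=f_c^n(Q_j(c))$, and so
\begin{equation}\label{eq:step}
Q_{i+1}-Q_{j+1}=(Q_i-Q_j)\,R(c,Q_i,Q_j)\qquad\text{for all } i,j\geq 0.
\end{equation}
On the diagonal, the chain rule gives
\begin{equation}\label{eq:mult}
R(c,x,x)=(f_c^n)'(x)=d^n\prod_{i=0}^{n-1}f_c^i(x)^{d-1}.
\end{equation}

\section{Local separation from PCF points}\label{sec:local}

\begin{thm}\label{thm:local}
Let $v\in M_k$, and let $\alpha\in k_v$ be a parameter that is not PCF. If $v$ is archimedean, assume also that $\alpha\notin\partial\Mdv$. Then some neighborhood of $\alpha$ in $\Cv$ contains no PCF parameter.
\end{thm}

We first treat, at all places at once, the case in which the critical orbit converges to a cycle.

\begin{lemma}\label{lem:conv}
Let $\alpha\in\Cv$ be a parameter that is not PCF. Suppose that for some $m$ and $n$, the sequence $(Q_j)$ of~\eqref{eq:QR} converges uniformly near $\alpha$. Then some neighborhood of $\alpha$ contains no PCF parameter.
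\end{lemma}

\begin{proof}
The limit $\xi$ is continuous and satisfies $f_c^n(\xi(c))=\xi(c)$. As $\alpha$ is not PCF, the $f_\alpha$-cycle through $\xi(\alpha)$ contains no point of the orbit of $0$. Hence $Q_j(\alpha)\neq\xi(\alpha)$ for all $j$, and $R(\alpha,\xi(\alpha),\xi(\alpha))\neq 0$ by~\eqref{eq:mult}.

By continuity and uniform convergence, there are an index $J$ and a neighborhood $U$ of $\alpha$ such that $R(c,Q_j(c),\xi(c))\neq 0$ for all $c\in U$ and $j\geq J$. Shrink $U$ so that $Q_J-\xi$ has no zero in $U$. Since
\[ Q_{j+1}-\xi=(Q_j-\xi)\,R(c,Q_j,\xi), \]
it follows that $Q_j(c)\neq\xi(c)$ for all $c\in U$ and $j\geq J$. But a convergent sequence with finitely many values is eventually equal to its limit. So no $c\in U$ is PCF.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The complement of $\Mdv$ is open and contains no PCF parameter, so we may assume that $\alpha\in\Mdv$. We drop the subscript from $|\cdot|_v$.

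\smallskip

\textbf{Case 1}: $v$ is archimedean.
Choose an open disk $U\subseteq\Mdv$ centered at $\alpha$. We may assume that $U$ contains a PCF parameter $\gamma$, as otherwise we are done. Choose $m\geq 0$ and $n\geq 1$ with $P_{m+n}(\gamma)=P_m(\gamma)=:b$. Then $Q_j(\gamma)=b$ for all $j$, and $|Q_j|\leq 2$ on $U$ by Lemma~\ref{lem:bound}.

We claim that $\lambda:=R(\gamma,b,b)$ satisfies $|\lambda|<1$. Let $a(c-\gamma)^e$, with $a\neq 0$, be the lowest term in the Taylor expansion at $\gamma$ of the nonzero polynomial $Q_1-Q_0$. By~\eqref{eq:step}, the coefficient of $(c-\gamma)^e$ in $Q_{j+1}-Q_j$ is $a\lambda^j$. Cauchy's estimate bounds this coefficient independently of $j$, so $|\lambda|\leq 1$. Moreover, $\gamma$ and $b$ are algebraic integers, and hence so are $\lambda/d$ and its complex conjugate, by~\eqref{eq:mult}. If $|\lambda|$ were $1$, their product would be $1/d^2$, which is not an algebraic integer. This proves the claim.

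Fix $\theta$ with $|\lambda|<\theta<1$. By Cauchy's estimate again, the $Q_j$ are equicontinuous at $\gamma$. So there is a neighborhood of $\gamma$ in $U$ on which $|R(c,Q_{j+1},Q_j)|\leq\theta$ for all $j$. There we have $|Q_{j+1}-Q_j|\leq 4\theta^j$ by~\eqref{eq:step}, and so $(Q_j)$ converges. Vitali's theorem states that a uniformly bounded sequence of holomorphic functions on a disk, convergent on a nonempty open subset, converges uniformly on all compact subsets of the disk. Thus $(Q_j)$ converges uniformly near $\alpha$, and Lemma~\ref{lem:conv} applies.

\smallskip

\textbf{Case 2}: $v$ lies over a prime $p$.
Let $\calO$ be the closed unit disk of $\Cv$, and write $\equiv$ for congruence modulo $p^2\calO$. By Lemma~\ref{lem:bound}, $\alpha$ is an integer of the local field $k_v$, so $\ZZ[\alpha]$ has finite image in $\calO/p^2\calO$. We may therefore choose $m\geq 0$ and $n\geq 1$ such that $b:=P_m(\alpha)$ satisfies $f_\alpha^n(b)\equiv b$.

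Put $\lambda:=(f_\alpha^n)'(b)\in\ZZ[\alpha]$. For some $r\geq 1$, we have $\lambda^r\equiv 0$ if $|\lambda|<1$, and $\lambda^r\equiv 1$ if $|\lambda|=1$. Also $f_\alpha^{rn}(b)\equiv b$, and $(f_\alpha^{rn})'(b)\equiv\lambda^r$ by the chain rule. Replacing $n$ by $rn$, we may thus assume that $\lambda\equiv 0$ or $\lambda\equiv 1$. For all $c$ in the neighborhood $U:=\alpha+p^2\calO$ and all $i,j\geq 0$, we have
\begin{equation}\label{eq:cong}
Q_j(c)\equiv b,\qquad\text{and hence}\qquad R\big(c,Q_i(c),Q_j(c)\big)\equiv\lambda.
\end{equation}

If $\lambda\equiv 0$, then \eqref{eq:step} and~\eqref{eq:cong} give $|Q_{j+1}-Q_j|\leq|p|^{2j}$ on $U$, and Lemma~\ref{lem:conv} applies.

If $\lambda\equiv 1$, fix $c\in U$ and write $x_j:=Q_j(c)$. Now \eqref{eq:step} and~\eqref{eq:cong} give
\[ x_{j+s}-x_j\in(x_s-x_0)(1+p^2\calO)\qquad\text{for all } j\geq 0,\ s\geq 1. \]
Summing over $j=0,s,\ldots,(p-1)s$ yields $x_{ps}-x_0\in(x_s-x_0)(p+p^2\calO)$. By induction,
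\[ |x_{p^t}-x_0|=|p|^t\,|x_1-x_0|\qquad\text{for all } t\geq 0. \]
So the sequence $(x_j)$ takes infinitely many values unless $x_1=x_0$. In other words, every PCF parameter in $U$ is a root of $Q_1-Q_0$. This polynomial does not vanish at $\alpha$, because $\alpha$ is not PCF, and hence it has no root near $\alpha$.
\end{proof}

\section{Determinants at integral PCF points}\label{sec:global}

The next lemma recovers a power of $A(\alpha)$, for a polynomial $A$, from the values of $A$ at other points.

\begin{lemma}\label{lem:det}
Let $D,\ell\geq 1$ and $N:=D+\ell$. Let $\alpha,c_1,\ldots,c_N$ be distinct elements of a field $L$, and let $B_0,\ldots,B_{D-1}\in L[x]$ satisfy $\deg B_j=j$. For $A\in L[x]$ of degree at most $D$, let $\Delta(A)$ be the determinant of the $N\times N$ matrix whose $i$-th row is
\[ \bigg(B_0(c_i),\ \ldots,\ B_{D-1}(c_i),\
\frac{A(c_i)}{c_i-\alpha},\ \frac{A(c_i)}{(c_i-\alpha)^2},\ \ldots,\
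\frac{A(c_i)}{(c_i-\alpha)^\ell}\bigg). \]
Then $\Delta(1)\neq 0$ and $\Delta(A)=A(\alpha)^\ell\,\Delta(1)$.
\end{lemma}

\begin{proof}
The functions
\begin{equation}\label{eq:basis}
B_0,\ \ldots,\ B_{D-1},\ (x-\alpha)^{-1},\ \ldots,\ (x-\alpha)^{-\ell}
\end{equation}
form a basis of the space of rational functions $F(x)/(x-\alpha)^\ell$ with $F\in L[x]$ and $\deg F<N$. No nonzero such function vanishes at all of $c_1,\ldots,c_N$, so $\Delta(1)\neq 0$.

Expand $A$ in powers of $x-\alpha$. For $1\leq j\leq\ell$, this expresses $A(x)(x-\alpha)^{-j}$ as $A(\alpha)(x-\alpha)^{-j}$ plus a linear combination of the functions preceding $(x-\alpha)^{-j}$ in~\eqref{eq:basis}. The matrix defining $\Delta(A)$ is therefore the one defining $\Delta(1)$ times a triangular matrix, whose diagonal consists of $D$ entries $1$ and $\ell$ entries $A(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
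Replace $k$ by $k(\alpha)$ and $S$ by the set of places above it, and then add to $S$ the finitely many places with $|\alpha|_v>1$. The hypotheses are preserved, and $S$-integral points remain $S$-integral.

Let $X\subseteq\kbar$ be the set of PCF parameters that are $S$-integral relative to $(\alpha)$. There are numbers $0<\delta_v\leq 1$, with $\delta_v=1$ for $v\notin S$, such that
\begin{equation}\label{eq:sep}
|\sigma(c)-\alpha|_v\geq\delta_v
\qquad\text{for all } c\in X \text{ and all $k$-embeddings } \sigma:\kbar\hookrightarrow\Cv.
\end{equation}
For $v\in S$ this follows from Theorem~\ref{thm:local}, since $\sigma(c)$ is PCF. For $v\notin S$ it is the definition of integrality. Put
\[ C:=\frac{1}{[k:\QQ]}\sum_{v\in S}N_v\log(1/\delta_v). \]

Suppose that $X$ is infinite. Given $n,\ell\geq 1$, set $D:=d^n$ and $N:=D+\ell$, choose distinct $c_1,\ldots,c_N\in X$, and let $L:=k(c_1,\ldots,c_N)$. For $0\leq j<D$, write $j=e_0+e_1d+\cdots+e_{n-1}d^{n-1}$ with digits $0\leq e_i\leq d-1$, and define
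\[ B_j:=P_0^{e_0}P_1^{e_1}\cdots P_{n-1}^{e_{n-1}}. \]
Then $\deg B_j=j$ and $\deg P_n=D$, so Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:quot}
P_n(\alpha)^\ell=\Delta(P_n)/\Delta(1).
\end{equation}

Let $A$ be either $1$ or $P_n$, and let $\sigma:L\hookrightarrow\Cv$ be a $k$-embedding. Each $\sigma(c_i)$ lies in $\Mdv$, so Lemma~\ref{lem:bound} and~\eqref{eq:sep} bound the entries of the matrix defining $\sigma(\Delta(A))$. If $v$ is archimedean, the entries of the first $D$ columns have absolute value at most $2^{dn}$, and those of the last $\ell$ columns at most $2\delta_v^{-\ell}$. If $v$ is non-archimedean, the corresponding bounds are $1$ and $\delta_v^{-\ell}$. Expanding the determinant, we find that
\[ |\sigma(\Delta(A))|_v\leq
\begin{cases}
N!\,2^{dnN}\,\delta_v^{-\ell^2} & \text{if $v$ is archimedean},\\
\delta_v^{-\ell^2} & \text{otherwise}.
\end{cases} \]
The archimedean local degrees sum to $[k:\QQ]$, so \eqref{eq:height} and~\eqref{eq:quot} yield
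\begin{equation}\label{eq:final}
\ell\,h\big(P_n(\alpha)\big)\leq N\log N+dnN\log 2+C\ell^2.
\end{equation}

Take $\ell=n^2$ and let $n\to\infty$. Then $N=O(d^n)$, and the right side of~\eqref{eq:final} is $O(nd^n)$. Hence $d^{-n}h(f_\alpha^n(\alpha))=O(1/n)$, and so $\hat h_\alpha(\alpha)=0$. This contradicts the assumption that $\alpha$ is not PCF.
\end{proof}

\begin{remark}
The proof shows that $X$ has fewer than $d^n+\ell$ elements for any pair $(n,\ell)$ violating~\eqref{eq:final}. The hypothesis on $\partial\Mdv$ was used only to obtain $\delta_v>0$ at the archimedean places. Benedetto and Ih conjecture that Theorem~\ref{thm:main} holds without it \cite[Conjecture~1.2]{BI}; the argument above does not settle that conjecture.
\end{remark}

\end{document}
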